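\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\DD}{\mathbb D}
\newcommand{\Sg}{\Sigma}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Stwo}{\mathbb S^2}
\newcommand{\ii}{\mathbf i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Gluing along a surface of genus two]
{Donaldson invariants for manifolds glued along a surface of genus two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mu\~noz's theorem that a connected sum along a
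surface of genus $2$ is of simple type and that its basic classes obey a
product formula. The proof works in ordinary instanton Floer homology, with no
Fukaya--Floer homology, quantum cohomology or wall-crossing.
\end{abstract}

\maketitle

\section{Notations and facts}
\label{sec:notations}

In~\cite{M1} Mu\~noz described the Donaldson basic classes of the connected
sum of two $4$-manifolds along a surface of genus $2$. We reprove his main
theorem. The argument is lighter than the earlier ones in two ways:
\begin{itemize}
\item We never cut a $2$-cycle in two, so Fukaya--Floer homology is not needed.
  Ordinary Floer homology only controls the invariants on the hyperplane
  orthogonal to the surface. But the glued manifold contains infinitely many
  surfaces of genus $2$, and a polynomial which vanishes on all their
  hyperplanes is zero.
\item No ring structure on Floer homology is assumed. A bound on its dimension,
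  the degree of an intersection of two quadrics and one test manifold
  determine all the constants.
\end{itemize}

Our conventions are those of~\cite{KM} and~\cite{M1}. Manifolds are smooth,
connected and oriented. Homology has complex coefficients unless stated
otherwise, Poincar\'e duality is used tacitly, and $\ii=\sqrt{-1}$. Let $\A(Z)$
be the even part of
$\operatorname{Sym}^*(H_0(Z)\oplus H_2(Z))\otimes\bigwedge^*H_1(Z)$, where
$H_j$ has degree $4-j$, and let $x$ be the class of a point.

A closed $4$-manifold $Z$ is \emph{suitable} if $b^+>1$ and $b^+-b_1$ is odd.
A homology orientation and a class $w\in H^2(Z;\Z)$ then give the Donaldson
invariant $D_Z^w:\A(Z)\to\C$. It is zero in degree $2d$ unless
\[
 d\equiv d_0:=-w^2-\tfrac32(1-b_1+b^+)\pmod 4,
\]
and $D_Z^{w+2v}=(-1)^{v^2}D_Z^w$. Write $Q$ for the intersection form and put
$\DD_Z^w(\alpha)=D_Z^w((1+\frac x2)e^\alpha)$ for $\alpha\in H_2(Z)$.

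\begin{thm}[Kronheimer--Mrowka~\cite{KM}]
\label{thm:KM}
Let $Z$ be suitable with $b_1=0$. If $D^w_Z$ vanishes on the ideal $(x^2-4)$
for one $w$, then it does for all $w$, and $Z$ is said to be of \emph{simple
type}. In that case
\[
 \DD_Z^w(\alpha)=e^{Q(\alpha)/2}\sum_K a_K\,e^{K\cdot\alpha},
\]
where $K$ runs over finitely many characteristic elements of
$H^2(Z;\Z)/\mathrm{torsion}$, the \emph{basic classes}, and
$(-1)^{(K\cdot w+w^2)/2}a_K$ is a non-zero rational number independent of $w$.
An embedded surface $S$ of genus $g\geq1$, with $S^2\ge0$ and $[S]$
non-torsion, satisfies $2g-2\geq S^2+|K\cdot S|$.
\end{thm}

\begin{defn}
Let $\Sg\subset Z$ be a surface of genus $2$ with $\Sg^2=0$ and $w\cdot\Sg$
odd. Following~\cite{M1}, put $D_Z=D_Z^w+D_Z^{w+\Sg}$. This depends on $w$
only modulo $\Sg$. The two summands live in different degrees, because their
values of $d_0$ differ by $2$ modulo $4$.
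\end{defn}

Suppose also that $Z$ is of simple type, as in Theorem~\ref{thm:KM}. Then
$K\cdot\Sg\in\{0,\pm2\}$ for every basic class, and we set
\[
 F_{\pm2}(\alpha)=e^{Q(\alpha)/2}\!\!\sum_{K\cdot\Sg=\pm2}\!\!a_Ke^{K\cdot\alpha},
 \qquad
 F_0(\alpha)=\ii^{-d_0}e^{-Q(\alpha)/2}\!\sum_{K\cdot\Sg=0}\!a_Ke^{\ii K\cdot\alpha}.
\]
On the hyperplane $\Sg^\perp\subset H_2(Z)$ these functions satisfy
\begin{equation}
\label{eq:shift}
 F_n(\alpha+s\Sg)=e^{ns}F_n(\alpha).
\end{equation}
The next statement is a variant of~\cite[Proposition 3]{M1}.

\begin{prop}
\label{prop:three}
For any polynomial $f$ and any $\alpha\in H_2(Z)$, with $t=\alpha\cdot\Sg$,
\[
 D_Z(f(\Sg,x)e^\alpha)=f(t+2,2)F_2(\alpha)+f(t-2,2)F_{-2}(\alpha)+f(-t,-2)F_0(\alpha).
\]
\end{prop}

\begin{proof}
The restriction on degrees gives
$D_Z^w((1-\frac x2)e^\alpha)=\ii^{-d_0}\DD_Z^w(\ii\alpha)$. Replacing $w$ by
$w+\Sg$ changes the sign of $\ii^{-d_0}$, and it changes the sign of $a_K$
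exactly when $K\cdot\Sg=0$. Hence
\[
 D_Z((1+\tfrac x2)e^\alpha)=2F_2(\alpha)+2F_{-2}(\alpha),\qquad
 D_Z((1-\tfrac x2)e^\alpha)=2F_0(\alpha).
\]
Since $x^2$ acts as $4$, this proves the formula for polynomials in $x$.
Inserting $\Sg$ means differentiating in the direction of $\Sg$. This leaves
$t$ constant and multiplies $F_{\pm2}$ by $t\pm2$ and $F_0$ by $-t$.
\end{proof}

\begin{exa}
\label{exa:B}
Take a K3 surface which is a double cover of the plane. The preimage of a
general line has genus $2$ and square $2$. Blow up two of its points to obtain
a manifold $B$, with exceptional spheres $E_1,E_2$, and let $\Sg$ be the proper
transform. Then $\Sg^2=0$ and $E_1\cdot\Sg=E_2\cdot\Sg=1$, so $w\cdot\Sg$ can
be any odd number. The manifold $B$ is of simple type with basic classes
$\pm E_1\pm E_2$ (see~\cite{KM,FS}). None of $F_2,F_{-2},F_0$ vanishes
identically on the line through $E_1-E_2\in\Sg^\perp$. By~\eqref{eq:shift},
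they are linearly independent on $\Sg^\perp$.
\end{exa}

\section{Statement of results}
\label{sec:results}

Let $\Sg$ be a closed surface of genus $2$, and put $A=D^2\times\Sg$ and
$Y=\partial A=\Sone\times\Sg$. Two manifolds with oriented boundary $Y$ are
always glued by the reflection of $\Sone$.

For $i=1,2$, let $\bar X_i$ be suitable with $b_1=0$. Suppose it contains a
surface $\Sg_i$ of genus $2$ and square zero, and that $w_i\cdot\Sg_i$ is odd
for some $w_i\in H^2(\bar X_i;\Z)$. Identify a tubular neighbourhood of
$\Sg_i$ with $A$, write $\bar X_i=X_i\cup_YA$, and form
\[
 X=\bar X_1\#_\Sg\bar X_2=X_1\cup_YX_2.
\]
The identifications with $A$ are arbitrary, so all ways of gluing are
included. Let $w\in H^2(X;\Z)$ agree with $w_i$ on $X_i$ for $i=1,2$. We write
$w$ for all three classes.

\begin{thm}[Mu\~noz]
\label{thm:main}
Let $\bar X_1$ and $\bar X_2$ be of simple type, with series
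$\DD^w_{\bar X_1}=e^{Q/2}\sum a_Ke^K$ and $\DD^w_{\bar X_2}=e^{Q/2}\sum b_Le^L$.
\begin{enumerate}
\item[(a)] $X$ is suitable, has $b_1=0$ and is of simple type. Write
  $\DD^w_X=e^{Q/2}\sum c_\kappa e^\kappa$.
\item[(b)] Each basic class of $X$ meets $Y$ in $n[\Sone]$ with
  $n\in\{0,\pm2\}$.
\item[(c)] For one of the two homology orientations of $X$ the following
  holds. If $\xi_i\in H^2(X_i;\Q)$ satisfy $\xi_1\cdot\Sg=\xi_2\cdot\Sg=\pm2$,
  then, with the same sign,
  \[
   \sum_{\substack{\kappa|_{X_1}=\xi_1\\ \kappa|_{X_2}=\xi_2}}c_\kappa
   =\pm32\Big(\sum_{K|_{X_1}=\xi_1}a_K\Big)\Big(\sum_{L|_{X_2}=\xi_2}b_L\Big).
  \]
  For every other pair $(\xi_1,\xi_2)$ the sum on the left is zero.
\end{enumerate}
\end{thm}

This is~\cite[Theorem 5]{M1}. There $\xi_i$ is written as an element of
$H^2(\bar X_i;\Z)/\Z[\Sg_i]$, which is the image of restriction to $X_i$. We
compare classes modulo torsion, since the series defines basic classes only
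modulo torsion. If $(\xi_1,\xi_2)$ comes from one pair of basic classes, the
right hand side is $\pm32a_Kb_L$. If it comes from several, their
contributions are added, as the published version~\cite[Corollary 8]{M2} makes
explicit.

The proof in~\cite{M1} identifies the Floer ring of $Y$ with the quantum
cohomology ring computed by Donaldson~\cite{D1}. The simplest proof known to
us is that of~\cite{M2}, which avoids this identification. It analyses the
Fukaya--Floer spectral sequences of two kinds of loop in $Y$. It then fixes a
universal matrix by means of four test cases, two auxiliary sums along $\Sg$
and a wall-crossing computation. Mu\~noz treated higher genus in~\cite{M3},
assuming that $X$ is of simple type, and removed that assumption in~\cite{M5}.
Both papers use Fukaya--Floer homology. Morgan and Szab\'o~\cite{MS} obtained
related results for surfaces of square $\pm1$.

Several of our steps come from these papers. The basis of
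Section~\ref{sec:floer} and its triangular Gram matrix are in~\cite{M2,M3}.
Testing relations on $B$ and inverting the Gram matrix both appear
in~\cite{M1}. The two relations which we find by interpolation are known, as
part of the description of the Floer ring in~\cite{M4}. What we have not found
elsewhere is the argument of Section~\ref{sec:simple}, which makes these
elementary steps sufficient for the whole theorem.

The proof ends in Section~\ref{sec:main}. Section~\ref{sec:cross} is a
complement on which the proof does not depend. It shows that, if the
Fukaya--Floer pairing is granted, the same method also gives the finer results
of~\cite{M1}.

\section{The Floer homology for $g=2$}
\label{sec:floer}

Fix a line bundle on $\Sg$ of odd degree $k=w\cdot\Sg$, and pull it back to
$Y$ and $A$. A \emph{piece} is a compact $4$-manifold $W$ with boundary $Y$,
together with an extension of this line bundle, such that $b^+-b_1$ is odd for
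$W\cup_YA$. On a union of two pieces, $w$ is the Chern class of the glued
bundle. For instance $A$ is a piece. So are $X_1$ and $X_2$, with the
restrictions of the bundle of class $w$ on $X$. The resulting class on
$\bar X_i$ equals $w_i$ modulo $\Sg_i$, so it gives the same $D_{\bar X_i}$.

Let $M$ be the moduli space of stable rank two bundles on $\Sg$ with fixed
determinant of degree $k$. It is an intersection of two quadrics in
$\mathbb{CP}^5$, with Betti numbers $1,0,1,4,1,0,1$, and $2\mu(\Sg)$ is the
hyperplane class~\cite{N,T}. So $\int_M\mu(\Sg)^3=\frac12$. We use two
standard facts of gauge theory.

\medskip
\noindent\textbf{(G)} \emph{There are a complex vector space $V$ of dimension
at most $4$, a bilinear form on $V$, and linear maps $\phi_W:\A(W)\to V$ for
all pieces $W$, such that}
\[
 D_{W\cup_YW'}(zz')=\la\phi_W(z),\phi_{W'}(z')\ra .
\]

This is the gluing theorem for the $\Z/4$-graded Floer homology $HF_*(Y)$;
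see~\cite{D2}, and~\cite[Theorem 2.2]{M5} for this formulation. The homology
orientation of the union is induced by choices on the pieces. When $b^+=1$ one
uses metrics with a long neck. The space $V$ is the half of $HF_*(Y)$, for the
grading modulo $2$, which contains the image of $\phi_A$. The parity condition
on a piece puts the image of $\phi_W$ in the same half. The bound on $\dim V$
is the Morse inequality for the Chern--Simons functional, whose critical set is
a non-degenerate copy of $M$. (It also follows from~\cite{DS}.)

\medskip
\noindent\textbf{(S)} \emph{On $S=A\cup_YA=\Stwo\times\Sg$, the invariant $D_S$
is zero outside degrees $6,10,14,\dots$. In degree $6$ it is
$\epsilon\int_M$, for a sign $\epsilon$.}

\smallskip
Indeed, the moduli spaces for $w$ and $w+\Sg$ have dimension $6-2p_1$, where
$p_1$ is even and $p_1\le0$. For $p_1=0$ the connections are flat, hence
pulled back from $\Sg$. They form a copy of $M$, which is regular because
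$H^2(S;\operatorname{ad})=H^0(\Sg;\operatorname{ad})\oplus
H^2(\Sg;\operatorname{ad})=0$.

\medskip
Call $f\in\A(A)$ a \emph{relation} if $\phi_A(f)=0$. For $Z=W\cup_YA$, the
image of $H_2(W)$ in $H_2(Z)$ is $\Sg^\perp$. So (G) shows that every relation
satisfies
\begin{equation}
\label{eq:rel}
 D_Z(f\,x^a\alpha^d)=0\qquad\text{for all }\alpha\in\Sg^\perp\text{ and }a,d\geq0.
\end{equation}

\begin{prop}
\label{prop:rel}
The vectors $e_j=\phi_A(\Sg^j)$, $0\le j\le3$, form a basis of $V$, and the
bilinear form is non-degenerate. The elements $\Sg^4-4\Sg^2$ and $x^2-4$ are
relations.
\end{prop}

\begin{proof}
By (S), the number $\la e_j,e_l\ra=D_S(\Sg^{j+l})$ is $0$ for $j+l<3$ and
$\epsilon/2$ for $j+l=3$. So the Gram matrix is invertible, and the first
assertion follows from $\dim V\leq4$. The relations form an ideal, because
$\la e_j,\phi_A(gf)\ra=\la\phi_A(\Sg^jg),\phi_A(f)\ra$.

Let $g$ be $\Sg^4$ or $x$. There is a polynomial $p$ of degree at most $3$
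such that $g-p(\Sg)$ is a relation. By (S) we have $D_S(p(\Sg))=D_S(g)=0$, so
$p$ has no cubic term. Now apply~\eqref{eq:rel} to $B$. By
Proposition~\ref{prop:three} and Example~\ref{exa:B}, the polynomial
$g-p(\Sg)$ vanishes at the three points
\[
 (\Sg,x)=(2,2),\quad(-2,2),\quad(0,-2).
\]
Three values determine a quadratic, so $p(\Sg)=4\Sg^2$ for $g=\Sg^4$, and
$p(\Sg)=\Sg^2-2$ for $g=x$. Finally, modulo relations,
\[
 x^2-4\equiv(\Sg^2-2)^2-4=\Sg^4-4\Sg^2\equiv0.\qedhere
\]
\end{proof}

\section{The simple type condition}
\label{sec:simple}

\begin{lem}
\label{lem:top}
$X$ is suitable, $b_1(X)=0$, and $H_2(Y)\to H_2(X)$ is injective.
\end{lem}

\begin{proof}
In the exact sequence
$H_2(\bar X_i)\to H_2(A,Y)\to H_1(X_i)\to H_1(\bar X_i)=0$, the first map is
intersection with $\Sg_i$, which is onto. So $H_1(X_i)=0$. By
Mayer--Vietoris, $H_1(X)=0$ and the map $H_2(X)\to H_1(Y)$ given by
intersection with $Y$ is onto. Its transpose $H_2(Y)\to H_2(X)$ is therefore
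injective. The signature is additive and
$\chi(X)=\chi(\bar X_1)+\chi(\bar X_2)+4$. Hence
$b^+(X)=b^+(\bar X_1)+b^+(\bar X_2)+3$, which is odd and greater than $1$.
\end{proof}

\begin{prop}
\label{prop:simple}
$X$ is of simple type.
\end{prop}

\begin{proof}
Choose a smooth map $\theta:\Sg\to\Sone$ which is not null-homotopic. For
$n\in\Z$, let $G_n\subset Y\subset X$ be the graph of $\theta^n$. It is an
embedded surface of genus $2$. It has square zero because it lies in $Y$, and
$w\cdot G_n=k$ because $w|_Y$ is pulled back from $\Sg$. Its homology class is
$\Sg+nT$, where $T$ is a non-zero element of the summand
$H_1(\Sone)\otimes H_1(\Sg)$ of $H_2(Y)$. By Lemma~\ref{lem:top}, $\Sg$ and
$T$ are linearly independent in $H_2(X)$. So the hyperplanes
$G_n^\perp\subset H_2(X)$ are pairwise distinct.

The complement of a tubular neighbourhood of $G_n$ is a piece. We may
therefore apply~\eqref{eq:rel} to the relation $x^2-4$, with $G_n$ in the role
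of $\Sg$. As $D_X^w$ and $D_X^{w+G_n}$ live in different degrees, the
vanishing holds for each of them. Thus, for fixed $a$ and $d$, the polynomial
\[
 \alpha\longmapsto D_X^w\big((x^2-4)\,x^a\alpha^d\big)
\]
on $H_2(X)$ vanishes on every $G_n^\perp$. A non-zero polynomial has only
finitely many linear factors up to scale, so this one is zero. The elements
$x^a\alpha^d$ span $\A(X)$, and the result follows.
\end{proof}

\section{Proof of main Theorem}
\label{sec:main}

Part (a) is Lemma~\ref{lem:top} together with Proposition~\ref{prop:simple}.
So Theorem~\ref{thm:KM} applies to $X$.

For a non-separating curve $\gamma\subset\Sg$, the torus $\Sone\times\gamma$
has square zero, and it is non-torsion by Lemma~\ref{lem:top}. Every basic
class $\kappa$ therefore vanishes on it. These tori and $\Sg$ generate
$H_2(Y;\Z)$, so $\kappa$ meets $Y$ in $(\kappa\cdot\Sg)[\Sone]$. Since
$\kappa\cdot\Sg\in\{0,\pm2\}$, this proves (b).

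For (c), fact (S) gives $D_S(\Sg^4)=D_S(\Sg^6)=0$, and
Proposition~\ref{prop:rel} gives $D_S(\Sg^5)=4D_S(\Sg^3)$. The Gram matrix of
the $e_j$ and its inverse are thus
\[
 N=\frac\epsilon2\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&1&0&4\\1&0&4&0\end{pmatrix},
 \qquad
 N^{-1}=2\epsilon\begin{pmatrix}0&-4&0&1\\-4&0&1&0\\0&1&0&0\\1&0&0&0\end{pmatrix}.
\]
Let $\alpha_i\in H_2(X_i)$, and write $F^i_n$ and $F^X_n$ for the functions of
Section~\ref{sec:notations} attached to $\bar X_i$ and $X$. We expand the
pairing (G) in the basis $e_j$ and apply Proposition~\ref{prop:three} with
$t=0$:
\begin{align*}
 D_X(e^{\alpha_1+\alpha_2})
 &=\sum_{j,l}D_{\bar X_1}(\Sg^je^{\alpha_1})\,(N^{-1})_{jl}\,D_{\bar X_2}(\Sg^le^{\alpha_2})\\
 &=\sum_{m,n\in\{0,\pm2\}}\nu(m,n)\,F^1_m(\alpha_1)F^2_n(\alpha_2),
\end{align*}
where
\begin{equation}
\label{eq:nu}
 \nu(m,n)=\sum_{j,l}(N^{-1})_{jl}\,m^jn^l=2\epsilon\,(m+n)(m^2+n^2-4).
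\end{equation}
Of the nine values of $\nu$, the only non-zero ones are $\nu(2,2)=32\epsilon$
and $\nu(-2,-2)=-32\epsilon$. We absorb $\epsilon$ into the homology
orientation of $X$.

By Proposition~\ref{prop:three} for $X$, the left hand side is the value of
$F_2^X+F_{-2}^X+F_0^X$ at $\alpha_1+\alpha_2$. Replace $\alpha_1$ by
$\alpha_1+s\Sg$ and use~\eqref{eq:shift} to compare the coefficients of
$e^{2s}$, $e^{-2s}$ and $1$. This gives
\[
 F^X_{\pm2}(\alpha_1+\alpha_2)=\pm32\,F^1_{\pm2}(\alpha_1)F^2_{\pm2}(\alpha_2),
 \qquad F_0^X(\alpha_1+\alpha_2)=0.
\]
The factors involving $Q$ cancel, since
$Q(\alpha_1+\alpha_2)=Q(\alpha_1)+Q(\alpha_2)$. Exponentials of distinct linear
forms on $H_2(X_1)\oplus H_2(X_2)$ are linearly independent, and comparing
their coefficients gives (c). \qed

\section{A complement: classes crossing the neck}
\label{sec:cross}

Mu\~noz also evaluates the series of $X$ on classes which meet $Y$ in
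$\Sone$; see \cite[Theorem 14]{M1} and~\cite[Theorem 6]{M2}. This separates
basic classes which differ by a rational multiple of $\Sg$. In particular it
gives the finer vanishing needed if $\Sg_i$ is divisible and one wishes to
retain the torsion created by factoring out $\Z[\Sg_i]$. We recover this
formula too. Here, and only here, we use Fukaya--Floer homology.

Let $C_i$ be a rational $2$-chain in $X_i$ with boundary $\Sone$. Put
$C=C_1+C_2\in H_2(X)$, and let $\bar C_i\in H_2(\bar X_i)$ be $C_i$ capped by
the disc $D^2\times\mathrm{pt}\subset A$.

\begin{thm}[Mu\~noz]
In the situation of Theorem~\ref{thm:main}, let $\alpha_i\in H_2(X_i)$ and
$\beta_i=\alpha_i+t\bar C_i$. Then
\[
 \DD_X^w(\alpha_1+\alpha_2+tC)
 =32e^{2t}F_2^1(\beta_1)F_2^2(\beta_2)-32e^{-2t}F_{-2}^1(\beta_1)F_{-2}^2(\beta_2).
\]
\end{thm}

\begin{proof}
Give each piece $W$ a chain $C_W$ bounding $\Sone$, taking the disc for $A$.
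The Fukaya--Floer gluing theorem says that (G) holds over the field
$\F=\C((t))$, with $D_{W\cup_Y W'}(zz'e^{t(C_W+C_{W'})})$ on the left; see
\cite{BD}, \cite[Proposition 14]{M2} and~\cite[Theorem 3.1]{M5}. The bound
$\dim_{\F}V\le4$ persists, because the Fukaya--Floer complex is free over
$\C[[t]]$ and reduces to the Floer complex at $t=0$.

The new Gram matrix $N_t$ reduces to $N$ at $t=0$. As in
Proposition~\ref{prop:rel}, it follows that the relations form an ideal and
that $V=\F[u]/(P)$, where $u$ stands for $\Sg$. The polynomial $P$ is a monic
quartic over $\C[[t]]$ which reduces to $u^4-4u^2$. Testing on $B$ shows that
$r_{\pm2}=t\pm2$ and $r_0=-t$ are roots of $P$. The fourth root then vanishes
at $t=0$.

As $\mu:H_1(\Sg)\to H^3(M)$ is an isomorphism~\cite{T}, there is a product
$\Gamma=\gamma_1\gamma_2$ of classes in $H_1(\Sg)$ with $D_S(\Gamma)\neq0$. Its
class in $V$ is a non-zero polynomial $q(u)$ of degree at most $3$, and $P$
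divides $q^2$ because $\Gamma^2=0$. So $P$ has a repeated root, which can only
be $r_0$. Therefore
\[
 P=(u-r_2)(u-r_{-2})(u-r_0)^2,
\]
and $q$ is a scalar multiple of $P/(u-r_0)$.

The form $\la f,g\ra$ on $V$ is non-degenerate and depends only on $fg$. Define
$v_n\in V$ by $\la v_n,f\ra=f(r_n)$. Then $(u-r_n)v_n=0$, so $v_n$ is a scalar
multiple of $P/(u-r_n)$. Hence $\la v_m,v_n\ra=v_n(r_m)$ is zero unless
$m=n=\pm2$. Proposition~\ref{prop:three} says that
$\phi_{X_i}(e^{\alpha_i})=\sum_nF^i_n(\beta_i)v_n$, so
\begin{equation}
\label{eq:cross}
 D_X(e^{\alpha_1+\alpha_2+tC})=\sum_\pm c_\pm(t)\,F^1_{\pm2}(\beta_1)F^2_{\pm2}(\beta_2).
\end{equation}
Here $c_\pm=\sum_{j,l}(N_t^{-1})_{jl}\,r_{\pm2}^{j+l}$ is a power series which
does not depend on the pieces. By~\eqref{eq:nu}, $c_\pm(0)=\pm32$ once
$\epsilon$ is absorbed. Adding $s\Sg$ to $\alpha_1$ multiplies each $F_n$ by
$e^{r_ns}$. So $F_0^X$ vanishes on the classes considered, and the left hand
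side of~\eqref{eq:cross} equals $\DD^w_X(\alpha_1+\alpha_2+tC)$.

To find $c_\pm$, take $\bar X_1=\bar X_2=B$ and $\bar C_1=\bar C_2=E_1$. Then
$C$ is an embedded sphere of square $-2$. Adding a multiple of $\Sg$ to $w$,
we may assume that $w\cdot C=0$. Put $K=E_1+E_2$ and
$g_\pm(t)=a_{\pm K}^2\,c_\pm(t)e^{\mp2t}$. For $\alpha\in H_2(X_1)$,
formula~\eqref{eq:cross} reads
\[
 \DD_X^w(\alpha+tC)=e^{Q(\alpha+tC)/2}\sum_\pm g_\pm(t)e^{\pm K\cdot\alpha}.
\]
The reflection in $C$ is induced by a diffeomorphism which preserves $w$ and
the homology orientation. It sends $\alpha$ to $\alpha+(E_1\cdot\alpha)C$, so
\[
 \sum_\pm g_\pm(E_1\cdot\alpha)e^{\pm K\cdot\alpha}=\sum_\pm g_\pm(0)e^{\pm K\cdot\alpha}.
\]
The linear forms $E_1$ and $K$ are independent on $\Sg^\perp$. Hence the
$g_\pm$ are constant, and $c_\pm(t)=\pm32e^{\pm2t}$.
\end{proof}

\begin{rem}
The same computation gives~\cite[Theorem 4]{M1}: a suitable manifold $Z$ with
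$b_1=0$ is of simple type if it contains a surface $\Sg$ of genus $2$ with
$\Sg^2=0$ and $w\cdot\Sg$ odd. Indeed, testing on $B$ shows that the class of
$x^2-4$ in $\F[u]/(P)$ vanishes at $r_2$, $r_{-2}$ and $r_0$. So $x^2-4$ is a
multiple of $\Gamma$ modulo relations, and $\Gamma$ is zero in $\A(Z)$. Hence
$D_Z((x^2-4)x^ae^{\alpha+t\bar C})=0$ for $\alpha\in\Sg^\perp$ and a rational
class $\bar C$ with $\bar C\cdot\Sg=1$. The classes $\alpha+t\bar C$ fill out
$H_2(Z)$.
\end{rem}

\end{document}
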